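\documentclass[11pt,letterpaper]{amsart}
\usepackage{mathtools,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the subcritical Type I DTMP]{A Short Solution of the Dry Ten Martini Problem at Subcritical Type I Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

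\begin{document}

\begin{abstract}
Li and Ge proved that, for an analytic one-frequency Schr\"odinger operator
with any irrational frequency, a subcritical Type I energy carrying a gap
label bounds an open gap. We give a short proof that does not use the almost
reducibility theorem, KAM theory, or the dual center dynamics. A dimension
count turns subcriticality into an approximate Bloch wave, and a Toeplitz
index shows that a Type I energy cannot have two independent ones with the
same multiplier.
\end{abstract}
\maketitle

\section{Introduction}
Let $\alpha$ be irrational, let $\T=\R/\Z$, and let $v:\T\to\R$ extend
holomorphically to a strip $|\Im x|<h_1$. The operators
\[
(H_{v,\alpha,x}u)_n=u_{n+1}+u_{n-1}+v(x+n\alpha)u_n
\]
on $\ell^2(\Z)$ have a common spectrum $\Sigma_{v,\alpha}$. It is the support
of $dN_{v,\alpha}$, where the continuous nondecreasing function $N_{v,\alpha}$
is the integrated density of states \cite{AS}. On a spectral gap,
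$N_{v,\alpha}$ takes a value in $\Z\alpha+\Z$ \cite{JM}. The Dry Ten Martini
Problem (DTMP) asks whether, conversely, each such value in $(0,1)$ is taken on
an open gap. For the almost Mathieu operator, see \cite{CEY,P,AJ09,AJ10} for
partial results, \cite{AYZ} for all noncritical couplings, and \cite{BF} for
recent work at the critical coupling.

For general $v$, the known results are phrased in terms of the Lyapunov
exponent $L_y(E)$ of the cocycle $(\alpha,S_E^v(\cdot+iy))$, where
\[
S_E^v(x)=\begin{pmatrix}E-v(x)&-1\\1&0\end{pmatrix}.
\]
As a function of $y$, it is even, convex and piecewise affine, with slopes in
$2\pi\Z$ \cite{Av15}. A spectral energy is \emph{subcritical} if $L_y(E)=0$ for
small $|y|$. It is of \emph{Type I} if $y\mapsto L_y(E)$ has a first turning
point $\varepsilon_1\in[0,h_1)$ and the slope just to the right of
$\varepsilon_1$ is $2\pi$. This class is due to Ge--Jitomirskaya--You
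\cite{GJY,GJY2}, who proved Cantor spectrum for it and conjectured that its
labelled gaps are open. The supercritical case of the conjecture is proved in
\cite{LXZ}. The subcritical case was announced in \cite{GJY2} and proved by Li
\cite{Li} and by Ge \cite{Ge}. Our purpose is to give a simpler proof of it.

\begin{theorem}[\cite{Li,Ge}]\label{thm:main}
Let $\alpha\in\R\setminus\Q$ and $v\in C^\omega(\T,\R)$. If
$E\in\Sigma_{v,\alpha}$ is subcritical and of Type I, and
\[
N_{v,\alpha}(E)\equiv\mathbf k\alpha\pmod{\Z}
\]
for some $\mathbf k\in\Z$, then $E$ is an endpoint of an open spectral gap.
\end{theorem}

When $\mathbf k=0$, the gap is one of the two unbounded ones.

\subsection{Brief review and new ingredients}
The proofs in \cite{Li,Ge} follow a scheme introduced by Puig \cite{P} and
made quantitative by Avila--You--Zhou \cite{AYZ}. One conjugates the cocycle
close to a parabolic matrix, bounds the off-diagonal entry from below by Aubry
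duality, and opens the gap by a Moser--P\"oschel argument. The first step is
quoted from \cite{AYZ,LXZ}. It rests on Avila's almost reducibility theorem
\cite{Av10,Av23} and on KAM estimates, and it treats Diophantine and Liouville
frequencies separately. In the second step the dual operator has infinite
range. Both proofs therefore truncate the potential and control the
two-dimensional center of the truncated dual cocycles \cite{GJ,GJY2},
uniformly in the truncation.

We keep the three steps and prove each one directly, for all frequencies at
once.
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item Let $q$ be a continued fraction denominator of $\alpha$. In a window of
length comparable to $q$, the peaks of a bounded dual solution form at most
two clusters, because three vectors in $\C^2$ are linearly dependent. Cutting
the solution off between the clusters gives an approximate Bloch wave
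(Proposition~\ref{prop:bloch}), from which the parabolic form follows.
\item At a Type I energy, the dual operator has Fredholm index $-1$ on
functions holomorphic in a strip that reaches past $\varepsilon_1$. This
excludes two independent, localized, approximate eigenfunctions
(Proposition~\ref{prop:simple}).
\item A nonvanishing off-diagonal entry forces $N_{v,\alpha}$ to have a local
extremum at $E$. A monotone function is constant on one side of a local
extremum.
\end{enumerate}
The only result we need from the global theory, beyond the shape of $L_y$, is
the criterion for uniform hyperbolicity in \cite{Av15}. The other quoted facts
are classical, and all are stated in Section~\ref{sec:pre}.

Several of the ideas are borrowed. The route from a bounded dual solution to a
normal form, by truncation and a dichotomy for the Wronskian, is that of
Avila--Jitomirskaya \cite{AJ10}. Han--Schlag \cite{HS} followed it in the
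subcritical regime for trigonometric polynomials and Diophantine frequencies.
Interpolation along an orbit of the rotation is a standard tool in
localization \cite{J,AJ09}. The dual resolvent at a complex height, and the
link between acceleration and the number of slowly growing dual solutions,
come from \cite{GJYZ,GJ}; see \cite{LWYZ} for a treatment in weighted spaces.
Our index formula is a counterpart of that link. Step (3) is a reduced form of
the projective argument of \cite{AYZ}. To our knowledge, the count in (1) and
the use of the index in (2) are new.

\subsection{Organization of the paper}
Section~\ref{sec:pre} lists the quoted facts and two elementary lemmas.
Section~\ref{sec:loc} constructs the approximate Bloch wave from
subcriticality. Section~\ref{sec:dual} contains the index argument, the only
place where Type I is used. Section~\ref{sec:ar} brings in the gap label and
proves Theorem~\ref{thm:main}.

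\subsection*{AI Statement}
The proof was found and written by an AI system (Claude).

\section{Preliminaries}\label{sec:pre}
Fix $E$ as in Theorem~\ref{thm:main} and put $A=S_E^v$, $N=N_{v,\alpha}$ and
$f^+=f(\cdot+\alpha)$. The iterates of $A$ are defined for $n\in\Z$ by $A_0=I$
and $A_{n+1}=A(\cdot+n\alpha)A_n$. We write $|\cdot|$ for Euclidean and matrix
norms, $\|\cdot\|$ for the norm of $L^2(\T)$ and of operators on it, and
$\|\cdot\|_\T$ for the distance to $\Z$. The projection onto the Fourier modes
$|j|\le n$ is $\Pi_n$. For $t\ge0$ we use the submultiplicative norms
\[
\|f\|_t=\sum_j|\widehat f(j)|e^{t|j|}.
\]

\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=5pt]
\item \emph{Growth.} Choose $h>0$ with $L_{\pm h}(E)=0$. By unique ergodicity,
$\sup_x|A_n(x\pm ih)|\le e^{o(|n|)}$ \cite{Fu}. Fix $s>0$ with $6s<2\pi h$.
Shifting the contour in the Fourier coefficients gives
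\begin{equation}\label{eq:growth}
\|A_n\|_{6s}\le e^{o(|n|)},\qquad |n|\to\infty.
\end{equation}

\item \emph{Hyperbolicity.} Fix $\varepsilon<h_1$ slightly larger than
$\varepsilon_1$. Near $y=\varepsilon$, the function $L_y(E)$ is positive and
affine, so $(\alpha,A(\cdot+i\varepsilon))$ is uniformly hyperbolic
\cite[Theorem~6]{Av15}. Its invariant directions are analytic. Hence there are
analytic $Z:\T\to\SL(2,\C)$ and $\lambda:\T\to\C\setminus\{0\}$ with
\[
A(\cdot+i\varepsilon)=Z^+\diag(\lambda,\lambda^{-1})Z^{-1},
\]
where $\prod_{j=0}^{n-1}|\lambda(x+j\alpha)|^{-1}$ decays exponentially in
$n$, uniformly in $x$. For small $y$ we have
$L_{\varepsilon+y}(E)=\int_\T\log|\lambda(x+iy)|\,dx$, whose derivative in $y$
is $-2\pi$ times the winding number of $\lambda$. Type I thus gives
$\wind\lambda=-1$.

\item \emph{Rotation number} (see \cite{He,JM,DS}). Let $C:\T\to\SL(2,\R)$ be
continuous and homotopic to a constant. Lift its action on lines to increasing
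maps of $\R$, measuring angles counterclockwise in half turns. The mean
displacement is the same along all orbits and defines
$\varrho(C)=\varrho(-C)\in\R/\Z$, twice the usual fibered rotation number. It
is continuous in $C$, and $N(E')\equiv-\varrho(S_{E'}^v)$ for all real $E'$.
If $R_\theta$ is the rotation by $2\pi\theta$, then
\[
\|\varrho(C)-2\theta\|_\T\le\mathrm{const}\cdot\sup|C-R_\theta|.
\]
If $B:\R\to\SL(2,\R)$ is continuous and $B(x+1)=\pm B(x)$, then
\[
\varrho(C)\equiv\varrho\bigl((B^+)^{-1}CB\bigr)+\alpha\deg B,
\qquad \deg B:=\wind\,(B_{11}+iB_{21})^2.
\]

\item \emph{Toeplitz index} (see \cite[Chapters 5 and 7]{Do}). Let $Q$ project
onto the negative Fourier modes. If $X$ is an invertible operator on
$L^2(\T,\C^p)$ and $[X,Q]$ is compact, then $QXQ$ is Fredholm on the range of
$Q$. Its index, written $\ind X$, is additive under products and direct sums,
is constant along continuous paths of such operators, and vanishes if
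$[X,Q]=0$. Multiplication by a continuous function has compact commutator with
$Q$, and $\ind f=\wind f$ if $f$ is scalar and has no zeros.
\end{enumerate}

From now on, $q\to\infty$ along the continued fraction denominators of
$\alpha$, and we pass to subsequences freely. Recall that
\begin{equation}\label{eq:sep}
\|j\alpha\|_\T\ge\frac1{2q}\qquad\text{for }0<|j|<q.
\end{equation}
The objects we construct may depend on $q$, although the notation does not
show it. We call a function $f$ \emph{tame} if $\|f\|_t\le e^{o(q)}$ for some
$t>0$ independent of $q$. We write
\[
f\approx g\quad\text{if}\quad\sup|f-g|\le e^{-\kappa q}
\ \text{ for some $\kappa>0$ and all large $q$}.
\]
Sums, products, translates and complex conjugates of tame functions are tame,
and $e^{2\pi imx}$ is tame if $m=o(q)$. A relation $f\approx g$ may be
multiplied by anything of size at most $e^{o(q)}$. A number $w$ satisfies,
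along a subsequence, either $w\approx0$ or $|w|\ge e^{-o(q)}$. Functions have
period one, except in Section~\ref{sec:ar}, where we also allow $f(x+1)=-f(x)$
and hence half-integer modes.

\begin{lemma}\label{lem:tame}
Let $f$ be tame, of period one.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For fixed $r>0$, $\|f-\Pi_{rq}f\|_0\approx0$. For any
$\gamma\ge e^{-o(q)}$, there is $n=o(q)$ with $\|f-\Pi_nf\|_0\le\gamma$.
\item If $\|f\|\ge e^{-o(q)}$, then $|\widehat f(m)|\ge e^{-o(q)}$ for some
$m=o(q)$. If $f$ is scalar and $\inf|f|\ge e^{-o(q)}$, then $\wind f=o(q)$.
\item There is a tame $\phi$, real if $f$ is, with
$f\approx\widehat f(0)+\phi^+-\phi$. If $f^+\approx f$, then
$f\approx\widehat f(0)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $\|f-\Pi_nf\|_0\le e^{-tn}\|f\|_t$. For (b), apply (a)
with $\gamma=\frac12\|f\|$, respectively $\gamma=\frac12\inf|f|$, and note
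that $\Pi_nf$ has at most $2n+1$ coefficients and winds at most $n$ times. For
(c), discard the modes $|j|\ge q$ by (a). The other nonzero modes satisfy
$|e^{2\pi ij\alpha}-1|\ge1/q$ by \eqref{eq:sep}, so we may divide by this
factor.
\end{proof}

\begin{lemma}\label{lem:interp}
There is $P(t)=\sum_{|l|<4q}p_le^{2\pi ilt}$ with $\sum|p_l|\le2$, $P(0)=1$,
and $P(j\alpha)=0$ for $0<|j|<q/2$.
\end{lemma}
\begin{proof}
The Fej\'er kernel $\Phi(t)=\bigl(\frac{\sin4\pi qt}{4q\sin\pi t}\bigr)^2$ has
degree less than $4q$ and nonnegative coefficients with sum $\Phi(0)=1$. Also
$\Phi(t)\le(8q\|t\|_\T)^{-2}$. By \eqref{eq:sep}, the off-diagonal entries in
each column of the matrix $\bigl(\Phi((j-j')\alpha)\bigr)_{|j|,|j'|<q/2}$ sum
to at most $2\sum_{n\ge1}(4n)^{-2}<\frac12$. Its inverse therefore has norm at
most $2$ on $\ell^1$. Let $(y_j)$ be the column of the inverse with index $0$,
and take $P=\sum_jy_j\Phi(\cdot-j\alpha)$.
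\end{proof}

\section{Almost localization}\label{sec:loc}
An \emph{approximate Bloch wave} with multiplier $\zeta$, where $|\zeta|=1$,
is a tame function $U:\T\to\C^2$ such that
\[
AU\approx\zeta U^+,\qquad\|U\|\ge e^{-o(q)}.
\]
Our tool for studying such equations is the matrix function
\[
M_m=\sum_{|l|<4q}p_l\,(\zeta e^{2\pi im\alpha})^{-l}A_l,\qquad m\in\Z.
\]
By \eqref{eq:growth}, $\|M_m\|_{6s}\le e^{o(q)}$ uniformly in $m$ and $\zeta$.
If $AF=\zeta F^+$ holds exactly, then $A_lF=\zeta^lF(\cdot+l\alpha)$ for all
$l$, and so
\begin{equation}\label{eq:extract}
\widehat{M_mF}(j)=P((j-m)\alpha)\widehat F(j).
\end{equation}
Thus multiplication by $M_m$ keeps the $m$-th mode of $F$ and removes every
other mode at distance less than $q/2$ from it.

\begin{proposition}\label{prop:bloch}
Along a subsequence of the denominators, an approximate Bloch wave exists.
\end{proposition}
\begin{proof}
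\emph{Step 1: a bounded solution.} Consider the Banach space of formal Fourier
series with bounded coefficients in $\C^2$. Multiplication by a matrix
function $G$ acts on it with norm at most $\|G\|_0$. The operator
$TF=(AF)(\cdot-\alpha)$ therefore satisfies $\|T^n\|\le\|A_n\|_0$ for
$n\in\Z$. By \eqref{eq:growth}, its spectrum lies in the unit circle. A point
$\zeta_0$ of the spectrum is then a boundary point, hence an approximate
eigenvalue: there are unit vectors $F_n$ with $AF_n-\zeta_0F_n^+\to0$.
Multiplying $F_n$ by a suitable $e^{-2\pi im_nx}$ makes
$|\widehat F_n(0)|\ge\frac12$ and replaces $\zeta_0$ by
$\zeta_0e^{2\pi im_n\alpha}$. A coefficientwise limit along a subsequence
gives $F$ and $|\zeta|=1$, both independent of $q$, with
\[
AF=\zeta F^+,\qquad u_j:=|\widehat F(j)|\le1,\qquad u_0\ge\tfrac12.
\]

Call $m\in\Z$ a \emph{peak} if $u_j\le e^{s|j-m|}u_m$ for all $j$. In
particular $u_m>0$. Let $\mathcal P$ be the set of peaks. For any $j$, an $m$
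that maximizes $u_me^{-s|m-j|}$ is a peak by the triangle inequality, and
$u_j\le u_me^{-s|m-j|}$. Hence $\mathcal P$ is nonempty and
\begin{equation}\label{eq:decay}
u_j\le e^{-s\dist(j,\mathcal P)}.
\end{equation}

\emph{Step 2: at most two clusters of peaks.} Fix $0<\eta<1/20$ and put
$n=\lfloor\eta q\rfloor$. We claim that, for large $q$, there are no peaks
$m_1,m_2,m_3\in[-q/8,q/8]$ whose mutual distances all exceed $4n$.

Suppose there are, and define the row vectors
$\xi_\nu=u_{m_\nu}^{-1}\widehat F(m_\nu)^*M_{m_\nu}$ for $\nu=1,2,3$. Then
$\|\xi_\nu\|_{6s}\le e^{o(q)}$, and \eqref{eq:extract} gives
\begin{equation}\label{eq:biorth}
\widehat{\xi_\nu F}(j)=u_{m_\nu}\delta_{j,m_\nu}\qquad\text{for }|j-m_\nu|<q/2.
\end{equation}
We look for scalar trigonometric polynomials $a_1,a_2,a_3$ of degree at most
$2n$ with
\[
\sum_\nu a_\nu\,\Pi_n\xi_\nu=0.
\]
This is a system of $2(6n+1)$ linear equations in $3(4n+1)$ unknowns, so it
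has a nonzero solution. After scaling and relabelling, all coefficients of the
$a_\nu$ have modulus at most one, and $\widehat a_1(l)=1$ for some $|l|\le2n$.
The row vector
$g=\sum_\nu a_\nu\xi_\nu=\sum_\nu a_\nu(\xi_\nu-\Pi_n\xi_\nu)$ satisfies
\[
\|g\|_s\le3(4n+1)e^{2sn}\cdot e^{-5sn}e^{o(q)}=e^{-3sn+o(q)}.
\]
Now compute one coefficient of $gF$:
\[
\widehat{gF}(m_1+l)=\sum_\nu\sum_{|j|\le2n}\widehat a_\nu(j)\,
\widehat{\xi_\nu F}(m_1+l-j).
\]
Since $q/4+4n<q/2$, formula \eqref{eq:biorth} applies to every term. Since
$|l-j|\le4n$, only the term with $\nu=1$ and $j=l$ survives, and it equals
$u_{m_1}$. But $m_1$ is a peak, so
\[
u_{m_1}=\widehat{gF}(m_1+l)\le\sum_j|\widehat g(j)|\,u_{m_1+l-j}
\le e^{2sn}\|g\|_s\,u_{m_1}\le e^{-sn+o(q)}u_{m_1}.
\]
This is false for large $q$, which proves the claim.

\emph{Step 3: truncation.} Along a subsequence, the sets
$(q^{-1}\mathcal P)\cap[-\frac18,\frac18]$ converge in the Hausdorff metric.
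Since $\eta$ was arbitrary in Step 2, the limit has at most two points. Choose
$0<r<1/32$ so that it has no point with $0<|t|\le4r$. Then all peaks in
$[-4rq,4rq]$ are $o(q)$, and \eqref{eq:decay} gives
\[
u_j\le e^{-s|j|+o(q)}\qquad\text{for }|j|\le2rq.
\]
So $U=\Pi_{rq}F$ is tame, and $\|U\|\ge u_0\ge\frac12$. As
$\zeta U^+=\Pi_{rq}(AF)$,
\[
AU-\zeta U^+=(1-\Pi_{rq})(AU)-\Pi_{rq}\bigl(A(F-U)\bigr).
\]
The first term is $\approx0$ by Lemma~\ref{lem:tame}(a). The second has at
most $q$ nonzero coefficients, each bounded by
$\|A\|_0\max_{rq<|j|\le2rq}u_j+\|A-\Pi_{rq}A\|_0\approx0$.
\end{proof}

The same matrices complete an approximate Bloch wave to a frame.

\begin{lemma}\label{lem:frame}
For every approximate Bloch wave $U$ there is a tame $V:\T\to\C^2$ with
$\det(U,V)\approx1$. In particular, $\inf|U|\ge e^{-o(q)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:tame}(b), choose $m=o(q)$ with
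$|\widehat U(m)|\ge e^{-o(q)}$. Telescoping and \eqref{eq:growth} give
$A_lU\approx\zeta^lU(\cdot+l\alpha)$, uniformly for $|l|<4q$. Hence
\[
M_mU\approx\sum_jP((j-m)\alpha)\widehat U(j)e^{2\pi ijx}
\approx\widehat U(m)e^{2\pi imx},
\]
because $|P|\le2$ and the other nonzero terms have $|j|>q/4$. The row vector
$(\xi_1,\xi_2)=e^{-2\pi imx}|\widehat U(m)|^{-2}\widehat U(m)^*M_m$ is tame,
and $\xi_1U_1+\xi_2U_2\approx1$. Take $V=(-\xi_2,\xi_1)^\top$.
\end{proof}

\section{Quantitative Aubry duality}\label{sec:dual}
For $\zeta=e^{2\pi i\theta}$ with $\theta\in\R$, define operators on $L^2(\T)$
by
\[
\tau f=\zeta f^+,\qquad D=\tau+\tau^{-1}+v-E,\qquad
D_\varepsilon=\tau+\tau^{-1}+v(\cdot+i\varepsilon)-E.
\]
The operator $D$ is self-adjoint, and in the Fourier basis $D+E$ is the
long-range Aubry dual of $H_{v,\alpha,x}$ at phase $\theta$. Let
$f_\varepsilon$ be the series with coefficients
$e^{-2\pi\varepsilon j}\widehat f(j)$, and put
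\[
\mathcal H=\{f\in L^2(\T):f_\varepsilon\in L^2(\T)\}.
\]
This is the Hardy space of the strip $0<\Im x<\varepsilon$. It is invariant
under $D$, and $(Df)_\varepsilon=D_\varepsilon f_\varepsilon$.

\begin{lemma}\label{lem:index}
There is $K>0$ such that, for all $|\zeta|=1$ and $0<\delta\le1/(2K)$, we have
$\|(D_\varepsilon-i\delta)^{-1}\|\le2K$, and $(D-i\delta)\mathcal H$ has
codimension one in $\mathcal H$.
\end{lemma}
\begin{proof}
We factor the operator $\tau-A(\cdot+i\varepsilon)$ on $L^2(\T,\C^2)$ in two
ways, first directly and then by (F2):
\[
\begin{pmatrix}1&\tau^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}D_\varepsilon&0\\0&\tau\end{pmatrix}
\begin{pmatrix}1&0\\-\tau^{-1}&1\end{pmatrix}
=Z^+\begin{pmatrix}-\lambda(1-\lambda^{-1}\tau)&0\\
0&\tau(1-\tau^{-1}\lambda^{-1})\end{pmatrix}Z^{-1}.
\]
The powers of $\lambda^{-1}\tau$ and of $\tau^{-1}\lambda^{-1}$ decay
exponentially in norm, uniformly in $\zeta$. Hence $D_\varepsilon$ is
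invertible and $\|D_\varepsilon^{-1}\|\le K$, with $K$ independent of $\zeta$.
This gives the first assertion.

Next take indices as in (F4). The triangular factors and $\tau$ commute with
$Q$. The contributions of $Z^+=\tau Z\tau^{-1}$ and $Z^{-1}$ cancel. The
invertible operators $1-t\lambda^{-1}\tau$ and $1-t\tau^{-1}\lambda^{-1}$,
$0\le t\le1$, join the two factors in parentheses to the identity. Therefore
\[
\ind(D_\varepsilon-i\delta)=\ind D_\varepsilon=\wind\lambda=-1.
\]

Identify $\mathcal H$ with $L^2(\T)$ by $f\mapsto(1-Q)f+Qf_\varepsilon$. Then
$D-i\delta$ has the diagonal blocks $(1-Q)(D-i\delta)(1-Q)$ and
$Q(D_\varepsilon-i\delta)Q$. The first is invertible because $D$ is
self-adjoint, and the second has index $-1$. An entry $(j,l)$ of an
off-diagonal block has $|j-l|=|j|+|l|$ and modulus at most
$|\widehat v(j-l)|e^{2\pi\varepsilon|j-l|}$. Since $\varepsilon<h_1$, these
blocks are Hilbert--Schmidt. Thus $D-i\delta$ is Fredholm of index $-1$ on
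$\mathcal H$. It is injective, again because $D$ is self-adjoint.
\end{proof}

\begin{proposition}\label{prop:simple}
For all $|\zeta|=1$ and $n\ge0$, every two-dimensional subspace of $L^2(\T)$
contains a unit vector $f$ such that
\[
\|f-\Pi_nf\|>\frac14\qquad\text{or}\qquad
\|Df\|\ge\frac{e^{-4\pi\varepsilon n}}{32K}.
\]
\end{proposition}
\begin{proof}
Put $\delta=e^{-4\pi\varepsilon n}/(8K)$. By Lemma~\ref{lem:index}, the
subspace contains a unit vector $f$ with $\Pi_nf=(D-i\delta)g$ for some
$g\in\mathcal H$. Self-adjointness gives $\|g\|\le1/\delta$. Since
$(D_\varepsilon-i\delta)g_\varepsilon=(\Pi_nf)_\varepsilon$, we also have
\[
\|\Pi_ng\|\le e^{2\pi\varepsilon n}\|g_\varepsilon\|
\le2Ke^{4\pi\varepsilon n}=\frac1{4\delta}.
\]
If $\|f-\Pi_nf\|\le\frac14$, then
\[
\frac{15}{16}\le\langle\Pi_nf,f\rangle
\le|\langle g,Df\rangle|+\delta|\langle\Pi_ng,f\rangle|
+\delta|\langle g,f-\Pi_nf\rangle|
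\le\frac{\|Df\|}{\delta}+\frac14+\frac14,
\]
and so $\|Df\|\ge\delta/4$.
\end{proof}

\begin{corollary}\label{cor:puig}
Along no subsequence is there a tame $B:\T\to\C^{2\times2}$ with
$\det B$ bounded below in modulus by $e^{-o(q)}$ and $AB\approx\zeta B^+$ for
some $|\zeta|=1$.
\end{corollary}
\begin{proof}
Suppose there is. For a unit vector $a\in\C^2$, write $Ba=(f_a,g_a)^\top$. All
estimates below are uniform in $a$. The two rows of the equation read
$(E-v)f_a-g_a\approx\tau f_a$ and $f_a\approx\tau g_a$. Hence $Df_a\approx0$
and $\|g_a\|\approx\|f_a\|$. Since $|Ba|\ge|\det B|/|B|\ge e^{-o(q)}$, it
follows that $\|f_a\|\ge e^{-o(q)}$, so the $f_a$ span a two-dimensional
space. Lemma~\ref{lem:tame}(a), applied to $B$, gives $n=o(q)$ with
$\|f_a-\Pi_nf_a\|\le\frac14\|f_a\|$ for all $a$. By
Proposition~\ref{prop:simple}, $\|Df_a\|\ge e^{-o(q)}$ for some $a$, a
contradiction.
\end{proof}

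\section{Quantitative almost reducibility}\label{sec:ar}
We now use the label, in the form $\varrho(A)\equiv-\mathbf k\alpha$. Two
remarks will each be needed twice. First, Cramer's rule states that
\begin{equation}\label{eq:cramer}
\det(U,V)\,X=\det(X,V)\,U+\det(U,X)\,V,\qquad U,V,X\in\C^2.
\end{equation}
Second, if $B$ is real and tame, $B(x+1)=\pm B(x)$, and $\det B\ge e^{-o(q)}$,
then
\begin{equation}\label{eq:deg}
\deg\bigl(B/\sqrt{\det B}\bigr)=o(q).
\end{equation}
Indeed, $|B_{11}+iB_{21}|\ge\det B/|B|$, so Lemma~\ref{lem:tame}(b) applies to
$(B_{11}+iB_{21})^2$.

Let $U$ be the wave of Proposition~\ref{prop:bloch}, with multiplier
$\zeta=e^{2\pi i\theta}$.

\begin{lemma}\label{lem:res}
Along a subsequence, $\zeta^2\approx e^{2\pi id\alpha}$ for some integer
$d=o(q)$.
\end{lemma}
\begin{proof}
The real matrix $G=(\Re U,-\Im U)$ is tame and satisfies
$AG\approx G^+R_\theta$. So $\det G^+\approx\det G$, and by
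Lemma~\ref{lem:tame}(c), $\det G\approx w$ for a real number $w$. Replacing
$(U,\zeta)$ by $(\overline U,\overline\zeta)$ changes the sign of $w$ and does
not affect the claim. We may therefore assume that either $w\ge e^{-o(q)}$ or
$w\approx0$.

In the first case, $\widetilde G=G/\sqrt{\det G}$ satisfies
$(\widetilde G^+)^{-1}A\widetilde G\approx R_\theta$. Put
$d=-\mathbf k-\deg\widetilde G$. Then $\|d\alpha-2\theta\|_\T\approx0$ by
(F3), and $d=o(q)$ by \eqref{eq:deg}.

In the second case, $\det(U,\overline U)=2i\det G\approx0$. With $V$ from
Lemma~\ref{lem:frame}, \eqref{eq:cramer} gives $\overline U\approx\phi U$,
where $\phi=\det(\overline U,V)$ is tame. Applying $A$ yields
$\zeta^{-1}\phi^+U^+\approx\zeta\phi U^+$. As $\inf|U|\ge e^{-o(q)}$, these
two relations give $|\phi|\approx1$ and $\phi^+\approx\zeta^2\phi$. Choose
$d=o(q)$ with $|\widehat\phi(d)|\ge e^{-o(q)}$ and compare the $d$-th Fourier
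coefficients.
\end{proof}

\begin{proposition}\label{prop:parabolic}
Along a subsequence, there are a real tame $B$ with $B(x+1)=\pm B(x)$ and
$\det B\approx1$, a sign $\sigma=\pm1$, and $c\in\R$, such that
\[
\sigma AB\approx B^+\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad
e^{-o(q)}\le|c|\le e^{o(q)}.
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:res}, $\zeta\approx\sigma e^{\pi id\alpha}$ for a sign
$\sigma$. Let $W$ be the real or the imaginary part of $e^{\pi idx}U$,
whichever has the larger norm in $L^2[0,1]$. Then $W$ is real and tame,
$W(x+1)=(-1)^dW(x)$, and $\sigma AW\approx W^+$. So $e^{-\pi idx}W$ is an
approximate Bloch wave. Let $V$ complete it as in Lemma~\ref{lem:frame}, and
put $Y=\Re(e^{-\pi idx}V)$. Then $Y(x+1)=(-1)^dY(x)$ and $\det(W,Y)\approx1$.

Since $\det(W^+,\sigma AY)\approx\det(AW,AY)\approx1$, \eqref{eq:cramer} gives
\[
\sigma AY\approx bW^++Y^+,\qquad b=\det(\sigma AY,Y^+).
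\]
The function $b$ is real, tame and of period one. By Lemma~\ref{lem:tame}(c),
$b\approx c+\phi^+-\phi$, with $\phi$ real and tame and $c=\widehat b(0)$. The
matrix $B=(W,Y+\phi W)$ satisfies the stated equation, and $|c|\le e^{o(q)}$.
If $c\approx0$ along a subsequence, then $e^{-\pi idx}B$ would contradict
Corollary~\ref{cor:puig}, with multiplier $\sigma e^{\pi id\alpha}$. Hence
$|c|\ge e^{-o(q)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\widetilde B=B/\sqrt{\det B}$. By Proposition~\ref{prop:parabolic}, there
is $\kappa>0$ such that
\[
\sigma(\widetilde B^+)^{-1}A\widetilde B
=\begin{pmatrix}1&c\\0&1\end{pmatrix}+O(e^{-3\kappa q}).
\]
Let $\mathcal B=\widetilde B\diag(e^{\kappa q},e^{-\kappa q})$, and for real
$E'$ define
\[
C_{E'}=\sigma(\mathcal B^+)^{-1}S_{E'}^v\mathcal B:\T\to\SL(2,\R).
\]
Then $C_E\approx I$. Its upper right entry is
$e^{-2\kappa q}(c+O(e^{-3\kappa q}))$, which has no zeros for large $q$. By
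(F3),
\[
\|(\mathbf k+\deg\mathcal B)\alpha\|_\T=\|\varrho(C_E)\|_\T\approx0.
\]
Since $\deg\mathcal B=\deg\widetilde B=o(q)$ by \eqref{eq:deg}, the bound
\eqref{eq:sep} forces $\deg\mathcal B=-\mathbf k$ for large $q$. Fix one such
$q$.

For $E'$ near $E$, the matrix $C_{E'}$ is still close to $I$, and its upper
right entry still has no zeros. Lift its action on lines to maps close to the
identity, and let $r(E')$ be their mean displacement, a small real number. By
(F3), $N(E')\equiv\mathbf k\alpha-r(E')$ modulo one. Hence $r(E)=0$ and, by
continuity of $N$,
\[
N(E')=N(E)-r(E').
\]
Suppose the upper right entry is positive. Then every $C_{E'}(x)$ turns the
vertical line clockwise. The lifted maps are increasing, so the orbit of the
vertical line never rises above its starting point, and $r(E')\le0$. Thus
$N(E')\ge N(E)$ for all $E'$ near $E$. Being nondecreasing, $N$ is constant on
an interval $(E-\eta,E]$. If the entry is negative, the same argument shows
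that $N$ is constant on an interval $[E,E+\eta)$. In either case the interior
of the interval misses $\Sigma_{v,\alpha}=\operatorname{supp}dN$, while
$E\in\Sigma_{v,\alpha}$. So $E$ is an endpoint of an open gap. \qed

\end{document}
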